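\documentclass[envcountsame,oribibl]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Complexity of Positivity for\\ Simple Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ouaknine and Worrell proved that Positivity for simple integer linear
recurrence sequences of order at most~$9$ is decidable in
$\coNP^{\PP^{\PP^{\PP}}}$. We determine the complexity of this problem up to
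polynomial advice: it lies in $\coNP/\mathrm{poly}$, and it is coNP-hard
already at order~$6$. We also lower the uniform bound to deterministic
polynomial time with separate oracles for NP and PosSLP.
\end{abstract}

\section{Introduction}

An integer \defemph{linear recurrence sequence (LRS)} of \defemph{order} $k$
is a sequence $\uu=\langle u_n\rangle_{n=0}^\infty$ of integers such that
\begin{equation}\label{rec}
u_{n+k}=b_1u_{n+k-1}+\dots+b_ku_n \qquad (n\ge 0),
\end{equation}
where $b_1,\dots,b_k\in\ZZ$ and $b_k\neq0$. It is specified by writing
$b_1,\dots,b_k,u_0,\dots,u_{k-1}$ in binary, and $\|\uu\|$ is the length of
this description. The zeros of $x^k-b_1x^{k-1}-\dots-b_k$ are its
\defemph{characteristic roots}, and $\uu$ is \defemph{simple} if they are
pairwise distinct. The \defemph{Positivity Problem} is to decide whether
$u_n\ge0$ for every $n$. For its history, its applications, and its relation
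to the Skolem Problem (is some $u_n$ zero?), see the survey~\cite{Survey}.

Decidability was established at order~$2$ in~\cite{HHH06}, at order~$3$
in~\cite{LT09}, and up to order~$5$ in~\cite{OW14}. For simple LRS, Ouaknine
and Worrell~\cite{OW} reached order~$9$. To our knowledge this is still the
record, although higher orders can be handled when
$b_k=\pm1$~\cite{KNOW23}. Their algorithm computes an exponentially large
index beyond which no term is negative, guesses a smaller index $n$, and
finds the sign of $u_n$ with an oracle for PosSLP, the problem of deciding
whether an integer given by an arithmetic circuit is positive. This gives the
bound $\coNP^{\PosSLP}$, and hence $\coNP^{\PP^{\PP^{\PP}}}$
by~\cite{ABK09}. They pose two problems: to improve this upper bound, and to
prove any non-trivial lower bound at bounded order.

\medskip\noindent\textbf{Main Result.}
We address both problems. Positivity for simple integer LRS of order at
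most~$9$ is \emph{coNP-hard}, even at order~$6$, and belongs to
\[
\coNP/\mathrm{poly}\ \cap\ \mathrm{P}^{\NP,\PosSLP}.
\]
It is therefore coNP-complete under many-one reductions computed by
polynomial-size circuits. In particular it is not NP-hard, let alone hard for
a level of the Counting Hierarchy from PP upwards, unless the polynomial
hierarchy collapses~\cite{Yap83}.

In the uniform bound the two oracles are separate: no PosSLP query is made
under a nondeterministic guess. By~\cite{ABK09} the problem thus lies in
$\mathrm{P}^{\PP^{\PP^{\PP}}}$. A recent preprint~\cite{Mei26} places PosSLP
in $\mathrm{BPP}^{\PP}$. Granting this, our problem lies in
$\mathrm{BPP}^{\PP}$ too, whereas~\cite{OW} would give
$\coNP^{\mathrm{BPP}^{\PP}}$.

The upper bounds come from two theorems that hold at every fixed order.
First, the sign of $u_n$, for $n$ in binary, can be computed by
polynomial-size circuits (Thm.~\ref{sign}). Second, a simple non-degenerate
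LRS obeys a lower bound of Baker's type at all but polylogarithmically many
indices (Thm.~\ref{small}).

We do not remove the advice, and we do not decide Positivity at order~$10$.
Sec.~\ref{beyond} shows what the latter would entail. It also shows that, for
any one simple recurrence of any order, Positivity is in P when only the
initial values vary.

\medskip\noindent\textbf{Comparison with Related Work.}
We use the index bound of~\cite{OW} unchanged. The hardness results we know
of, such as co$\exists\RR$-hardness~\cite{OW14a}, need unbounded order. Our
reduction starts from the quadratic congruences of Manders and
Adleman~\cite{MA78}, which are also the usual source of hardness for
polynomial optimisation over two integer variables~\cite{DHKW06}. Like the
Diophantine hardness proof in~\cite{OW14}, it exploits the double zero of
$1-\cos$.

Polynomial-time algorithms for signs of matrix powers are known in
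dimension~$2$, and in dimension~$3$ for matrices given in
unary~\cite{GOW15}. Balaji and Datta~\cite{BD24} used advice to find signs in
a different problem, unary sums of square roots, by a different method.
Isolating polynomially many candidate indices and then testing them exactly
is the plan followed, with $p$-adic tools, for the bounded Skolem Problem
in~\cite{BOW25}.

Our main tool is the parametrisation lemma with which Binyamini, Novikov and
Zak proved Wilkie's conjecture~\cite{BNZ24}. Building auxiliary polynomials
on the charts of a parametrisation is the method of Bombieri and
Pila~\cite{BP89}, in the Siegel-lemma form due to Wilkie~\cite{Wil15}.
Habegger~\cite{Hab18} extended it to points \emph{near} a definable set. The
result closest to Thm.~\ref{small} is Cheng's~\cite{Che26} polylogarithmic
bound on the number of very small values of $1+2\cos2\pi x+2\cos2\pi y$ on a
rational grid.

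Finally, Alp\"oge and a collaborator have announced that the Skolem Problem
is decidable at all orders (see~\cite{MW}). We have not seen that proof and
make no use of it.

Cited tools are stated in App.~\ref{tools}, and two analytic lemmas are
proved in App.~\ref{lemmas}.

\section{Linear Recurrence Sequences}\label{lrs}

The following facts are standard; see~\cite{EPSW03,OW}. Fix the order $k$. If
$\uu$ has distinct characteristic roots $\gamma_1,\dots,\gamma_\ell$, with
multiplicities $e_1,\dots,e_\ell$, then
\begin{equation}\label{exppoly}
u_n=\sum_{j=1}^{\ell}c_j(n)\gamma_j^n ,
\end{equation}
where $c_j$ is a polynomial of degree less than $e_j$. For simple $\uu$ the
$c_j$ are constants. All these data are algebraic and computable in
polynomial time. We represent an algebraic number $\gamma$ by its minimal
polynomial and an isolating disc, and write $\|\gamma\|$ for the bit length.

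An LRS is \defemph{non-degenerate} if no quotient of two distinct
characteristic roots is a root of unity. There is an integer $L$, depending
only on $k$, such that each subsequence $\langle u_{Ln+j}\rangle_{n=0}^\infty$
is non-degenerate, and is simple if $\uu$ is. A rational LRS becomes an
integer LRS with the same signs on multiplying $u_n$ by $d^{n+1}$, for a
common denominator $d$. Given $n$ in binary, repeated squaring of the
companion matrix yields a polynomial-size arithmetic circuit for $u_n$, so
one PosSLP query decides whether $u_n<0$.

Call $\uu$ \defemph{ultimately positive} if it has only finitely many
negative terms. We use the following result of Ouaknine and Worrell.

\begin{theorem}[{\cite[Sec.~3]{OW}}]\label{threshold}
Given a simple integer LRS $\uu$ of order at most~$9$, one can decide in
polynomial time whether $\uu$ is ultimately positive and, if it is, compute
an integer $N$ in binary such that $u_n\ge0$ for all $n>N$.
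\end{theorem}

Up to order~$9$, Positivity for simple LRS thus reduces in polynomial time to
\defemph{Bounded Positivity}: given $\uu$, and $N$ in binary, is $u_n\ge0$
for all $n\le N$?

\section{Upper and Lower Bounds}

This section proves our main result.

\begin{theorem}\label{main}
Let $6\le k\le 9$. The Positivity Problem for simple integer LRS of order at
most $k$
\begin{enumerate}
\item lies in $\coNP/\mathrm{poly}$;
\item lies in $\mathrm{P}^{\NP,\PosSLP}$;
\item is coNP-hard under polynomial-time many-one reductions.
\end{enumerate}
The same holds for Bounded Positivity of simple LRS, for every fixed $k\ge6$.
\end{theorem}

Throughout, $T\ge2$ is an integer size parameter, and implied constants
depend only on $k$ unless we say otherwise. We work with the
\defemph{tame} sets of App.~\ref{tools}. These include the sets defined by a
first-order formula of bounded length from polynomials and the restricted
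exponential. Each has a \emph{degree}, which does not depend on the real
constants in its definition.

\medskip\noindent\textbf{High-Level Synopsis (I).}
Numerical evaluation may fail to give the sign of $u_n$, because the terms
of~(\ref{exppoly}) may cancel to exponentially many bits. We do not rule this
out. Instead we regard all inputs of a given length as integer points in a
space of fixed dimension, where $u_n<0$ describes a tame set. The boundary of
that set is covered by a few regions of the form $|P|<1$, with $P$ an integer
polynomial. Outside these regions membership is locally constant. Inside them
every integer point satisfies $P=0$, so we can recurse in a lower dimension.
The outcome is a short semi-algebraic formula, which serves as the advice.

\subsection{Integer Points of Tame Sets}

Here the dimension $d$ is bounded in terms of $k$.

\begin{lemma}\label{walls}
Let $Z\subseteq[-2^T,2^T]^d$ be tame of degree $T$, with $\dim Z<d$. There is
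a list of non-zero polynomials in $\ZZ[x_1,\dots,x_d]$, of total bit length
$T^{\OO(1)}$, such that each $z\in Z$ satisfies $|P(z)|<1$ for some $P$ in
the list.
\end{lemma}

\begin{proof}
Let $L$ be a positive integer, chosen below. Let $\mathcal P$ be the set of
integer polynomials of degree less than $L$ in each variable, with
coefficients of absolute value at most $2^{LT}$. Call a map
$\psi:(0,1)^{d-1}\to[-2^T,2^T]^d$ an \emph{$r$-chart} if it is $C^r$ and its
partial derivatives of order at most $r$ are bounded by $2^{T+1}$.

Up to order $r$, the Taylor series of each coordinate of an $r$-chart, at any
point, is majorised by $2^{T+1}e^{t_1+\dots+t_{d-1}}$. Multiply these
majorants and set every $t_j=1$. This gives an integer $\kappa$, depending
only on $d$, such that for $P\in\mathcal P$ all Taylor coefficients of
$P\circ\psi$ of order at most $r$ are bounded by $K=2^{\kappa LT}$, at every
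point. After enlarging $\kappa$, each $P\in\mathcal P$ is also $K$-Lipschitz
on $[-2^T,2^T]^d$ for the maximum norm.

Put $r=\kappa LT+d+2$. By Thm.~\ref{param}, after rescaling and adding dummy
variables, there are $(LT)^{\OO(1)}$ $r$-charts whose images come within
$1/(4K)$ of every point of $Z$. Cut the domain of each chart into $2^{d-1}$
cubes of side $1/2$. It suffices to find, for each chart $\psi$ and each such
cube, a non-zero $P\in\mathcal P$ with $|P\circ\psi|\le1/2$ on the cube.

To $P$ associate the Taylor coefficients of $P\circ\psi$ of order less than
$r$ at the centre of the cube. There are at most $r^{d-1}$ of them, they are
linear in $P$, and they lie in $[-K,K]$. Divide this interval into $2^{r+1}$
pieces of length $2^{-d-2}$. More than $2^{L^{d+1}T}$ members of $\mathcal P$
have non-negative coefficients. Since $(r+1)r^{d-1}=\OO((LT)^d)$, we can
choose $L=\OO(T^{d-1})$ so that
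\[
L^{d+1}T\ge (r+1)r^{d-1}.
\]
By the pigeonhole principle, two of these polynomials have a difference
$P\in\mathcal P\setminus\{0\}$ whose associated coefficients are all at most
$2^{-d-2}$ in absolute value. On the cube, the Taylor polynomial of
$P\circ\psi$ is bounded by $(4/3)^{d-1}2^{-d-2}\le1/4$, and the remainder by
$2^{r+d}K4^{-r}=1/4$.
\qed
\end{proof}

\begin{proposition}\label{sandwich}
Let $X\subseteq[-2^T,2^T]^d$ be tame of degree $T$. There is a set $W$ with
\[
X\cap\ZZ^d\subseteq W\subseteq X
\]
that is defined by a quantifier-free formula over $\langle\RR;+,\times,<\rangle$,
with integer coefficients, of bit length $T^{\OO(1)}$.
\end{proposition}

\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. The boundary $\partial X$
is tame of degree $T^{\OO(1)}$ and has dimension less than $d$. Apply
Lemma~\ref{walls} to it. By Thm.~\ref{cad}, decompose $\RR^d$ into cells on
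which $P$, $P-1$ and $P+1$ have constant sign for every listed $P$. Each cell
$\Gamma$ falls under one of the following cases.

(i)~Every listed $P$ has $|P|\ge1$ on $\Gamma$. Then $\Gamma$ misses
$\partial X$. Being connected, it is either contained in $X$ or disjoint from
$X$. Let $W_\Gamma=\Gamma\cap X$, which is $\Gamma$ or $\emptyset$.

(ii)~Some listed $P$ has $0<|P|<1$ on $\Gamma$. Then $\Gamma$ contains no
integer point. Let $W_\Gamma=\emptyset$.

(iii)~Some listed $P$ vanishes on $\Gamma$. Then $\dim\Gamma<d$, so some
coordinate projection $\pi:\RR^d\to\RR^{d-1}$ is injective on $\Gamma$. The
set $\pi(X\cap\Gamma)$ is tame of degree $T^{\OO(1)}$. Let $W'$ be the set
given for it by the induction hypothesis, and let
$W_\Gamma=\Gamma\cap\pi^{-1}(W')$. This set contains the integer points of
$X\cap\Gamma$, and it lies in $X$ by injectivity.

The union $W$ of the $T^{\OO(1)}$ sets $W_\Gamma$ is as required.
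\qed
\end{proof}

\subsection{Signs with Advice}

The next result does not need simplicity.

\begin{theorem}\label{sign}
Fix $k$. Given an integer LRS $\uu$ of order $k$, and $n\ge0$ in binary,
whether $u_n<0$ can be decided in $\mathrm{P}/\mathrm{poly}$.
\end{theorem}

\begin{proof}
Consider inputs of length less than $T$. Let $X$ be the set of real points
\[
(b_1,\dots,b_k,\,u_0,\dots,u_{k-1},\,n,\,m_1,\dots,m_k)\in[-2^T,2^T]^{3k+1}
\]
for which there exist positive integers $e_1,\dots,e_\ell$ with sum $k$,
numbers $\lambda_1,\dots,\lambda_\ell\in\CC$, and complex polynomials $c_j$
of degree less than $e_j$, such that
\begin{enumerate}
\item $|\re\lambda_j|\le2^{T}$, $|\im\lambda_j|\le4$ and
      $|n\im\lambda_j-2\pi m_j|\le8$ for each $j$;
\item $\prod_j(x-e^{\lambda_j})^{e_j}=x^k-b_1x^{k-1}-\dots-b_k$;
\item $\sum_jc_j(\nu)(e^{\lambda_j})^\nu=u_\nu$ for $\nu=0,\dots,k-1$;
\item $\re\sum_jc_j(n)\exp(n\lambda_j-2\pi\ii m_j)<0$.
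\end{enumerate}
There are boundedly many choices of $e_1,\dots,e_\ell$. The exponential is
applied only on a rectangle with imaginary part in $[-8,8]$. Hence $X$ is
tame of degree $\OO(1)$. The advice is the formula for $W$ given by
Prop.~\ref{sandwich}.

On input $(\uu,n)$, compute the distinct characteristic roots and fix
logarithms $\lambda_j$ of them with $|\im\lambda_j|\le4$. By numerical
approximation find integers $m_j$ within $1$ of $n\im\lambda_j/(2\pi)$, and
put $m_j=0$ for $j>\ell$. Accept if the resulting integer point lies in $W$,
or equivalently in $X$. All this takes polynomial time.

If $u_n<0$, then~(\ref{exppoly}) shows that the point lies in $X$.
Conversely, suppose that it lies in $X$, with any witnesses. Conditions 2
and~3 force $u_\nu=\sum_jc_j(\nu)e^{\nu\lambda_j}$ for all $\nu\ge0$. The
$m_j$ are integers, so condition~4 says that $u_n<0$.
\qed
\end{proof}

To refute Bounded Positivity, guess $n\le N$ and apply Thm.~\ref{sign}. With
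Thm.~\ref{threshold}, this proves part~1 of Thm.~\ref{main}.

\subsection{Small Terms Are Rare}

\noindent\textbf{High-Level Synopsis (II).}
For the uniform bound we show that numerical evaluation fails at only
polynomially many indices. These indices give integer points of a tame set
whose degree does not depend on the precision. Prop.~\ref{sandwich} gathers
them into a few connected semi-algebraic cells. If a cell held two indices,
Baker's theorem would place them well apart. A sum of exponentials would then
be very small along a whole algebraic arc, which App.~\ref{lemmas} shows to
be impossible.

\begin{theorem}\label{small}
For each $k$ there is a constant $D$ with the following property. Let
$\gamma_1,\dots,\gamma_k$ be non-zero algebraic numbers with
$\|\gamma_j\|\le T$, such that $\gamma_j/\gamma_l$ is not a root of unity for
$j\ne l$. Let $c_1,\dots,c_k$ be any non-zero complex numbers. Then all but
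at most $T^D$ integers $n\in[0,2^T]$ satisfy
\[
\Bigl|\sum_{j=1}^kc_j\gamma_j^n\Bigr|\ \ge\ 2^{-T^D}\max_j|c_j\gamma_j^n| .
\]
\end{theorem}

\begin{proof}
We use induction on $k$; the case $k=1$ is trivial. By the induction
hypothesis there is $T_0=T^{\OO(1)}$ such that, after discarding at most
$T_0$ indices, every non-empty proper subsum has modulus at least $2^{-T_0}$
times that of its largest term. By symmetry it suffices to count the
remaining indices at which the first term is largest and the whole sum has
modulus at most $\eta|c_1\gamma_1^n|$. Here $\eta>0$ is chosen below. Call
these indices \emph{bad}.

For $x=(n,m_2,\dots,m_k)\in\RR^k$ and $2\le j\le k$, define the affine
functions
\[
w_j(x)=\log(c_j/c_1)+n\log(\gamma_j/\gamma_1)-2\pi\ii m_j ,
\]
using principal logarithms. Let $Y$ be the compact set of
$x\in[-2^T,2^T]^k$ at which $\re w_j\le0$ and $|\im w_j|\le\pi$ for all $j$,
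and
\begin{equation}\label{Y}
\Bigl|1+\sum_{j=2}^ke^{w_j}\Bigr|\le\eta,\qquad
\Bigl|1+\sum_{j\in J}e^{w_j}\Bigr|\ge2^{-T_0}\quad
\text{for all }J\subsetneq\{2,\dots,k\}.
\end{equation}
Each bad index is the first coordinate of an integer point of $Y$. Moreover
$Y$ is tame of degree $\OO(1)$. By Prop.~\ref{sandwich} and Thm.~\ref{cad},
the integer points of $Y$ are covered by $T^{\OO(1)}$ connected sets
$\Gamma\subseteq Y$, each semi-algebraic of degree $T^{\OO(1)}$.
\emph{None of these bounds depends on $\eta$.} It remains to choose
$\eta=2^{-T^{\OO(1)}}$ so that no $\Gamma$ contains integer points $x,x'$
with different first coordinates.

Suppose that $\Gamma$ does. Since $\gamma_2/\gamma_1$ is not a root of unity,
Thm.~\ref{baker} gives $|w_2(x)-w_2(x')|\ge2^{-T^{\OO(1)}}$. So one of
$\re w_2$ and $\im w_2$, call it $\ell$, maps $\Gamma$ onto a set containing
an interval $I$ with $2^{-T^{\OO(1)}}\le|I|\le1$. For $t\in I$ let $x(t)$ be
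the lexicographically least point of the compact set
$\overline\Gamma\cap\{\ell=t\}\subseteq Y$. Write $w_j(t)$ for $w_j(x(t))$.
These functions are semi-algebraic of degree $T^{\OO(1)}$.

Let $C\ge1$ be the constant of Lemma~\ref{many}, valid for all $p\le k$.
Choose $T_1=T^{\OO(1)}$ sufficiently large, and set
\[
T_{s+1}=T_s^{C+1},\qquad \eta=2^{-T_k}.
\]
Shrink $I$, in the sense of App.~\ref{lemmas}, so that the $w_j$ are analytic
and each condition $|w_j'|\ge2^{-T_s}$, for $s\le k$, has constant truth
value on $I$. The loss in length does not depend on these thresholds. So we
may take $T_1$ to exceed $T_0+k+2$, the degrees of the $w_j$, and
$\log_2(1/|I|)$.

We have $|w_2'|\ge1$, and there are only $k-2$ other functions $w_j$. Hence
for some $s\in\{1,\dots,k-1\}$ no $|w_j'|$ lies in
$[2^{-T_{s+1}},2^{-T_s})$. Let $J=\{j:|w_j'|<2^{-T_{s+1}}\}$; note that
$2\notin J$. Fix $t_0\in I$ and put $a=1+\sum_{j\in J}e^{w_j(t_0)}$.
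By~(\ref{Y}), $|a|\ge2^{-T_0}$. For $j\in J$, the function $e^{w_j}$ varies
by at most $2^{-T_{s+1}}$ on $I$, because $\re w_j\le0$. Therefore,
throughout $I$,
\[
\Bigl|1+\sum_{j\notin J}a^{-1}e^{w_j}\Bigr|
\le2^{T_0}\bigl(\eta+k\,2^{-T_{s+1}}\bigr)
<2^{T_1-T_{s+1}}\le2^{-T_s^C}.
\]
Since $|w_j'|\ge2^{-T_s}$ for $j\notin J$, this contradicts Lemma~\ref{many}
with parameter $T_s$.
\qed
\end{proof}

We can now prove part~2 of Thm.~\ref{main}. By Sec.~\ref{lrs} it suffices to
decide Bounded Positivity for a simple non-degenerate LRS. Write
$u_n=\sum_jc_j\gamma_j^n$, omitting zero coefficients; we may assume that
some term remains. Choose a polynomially bounded $T$ with $N\le2^T$ and
$\|\gamma_j\|\le T$. Put $\eta=2^{-T^D}$ and $\mu_n=\max_j|c_j\gamma_j^n|$.

Given $n\le N$, we can compute in polynomial time a rational $y_n$ with
$|y_n-u_n/\mu_n|\le\eta/4$. To do so, approximate the numbers
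$\log c_j+n\log\gamma_j$, subtract the largest real part, exponentiate, and
add. If $|y_n|>\eta/2$, then $u_n$ has the sign of $y_n$. Otherwise
$|u_n|<\eta\mu_n$, and by Thm.~\ref{small} this happens for at most $T^D$
indices.

The algorithm asks the NP oracle whether $y_n<-\eta/2$ for some $n\le N$, and
rejects if so. Otherwise it lists the indices $n\le N$ with $|y_n|\le\eta/2$,
by binary search with the NP oracle. It tests each of them with one PosSLP
query, and accepts if none has $u_n<0$. This proves part~2.

If Thm.~\ref{small} held with no exceptions other than exact zeros, for
algebraic $c_j$ with $\|c_j\|\le T$, the first query would suffice and the
problem would be coNP-complete. We cannot prove such a bound.

\subsection{Hardness at Order Six}

The following problem is NP-complete~\cite{MA78}: given integers $0\le A<B$
and $C\ge0$ in binary, are there integers $x,y$ with
\begin{equation}\label{qc}
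x^2=A+By,\qquad 0\le x\le C\,?
\end{equation}
We construct a simple LRS of order~$6$ whose negative terms correspond to the
solutions. It is a sum of two real exponentials minus an oscillating part.
The amplitude of the oscillation matches that sum up to an error of order
$t^5$, while its phase has a non-zero $t^2$ term. As a result, negative terms
occur only in a very thin neighbourhood of a parabola.

Put $\omega=\sqrt{37}$ and $\zeta=-2+\ii\sqrt3/2$, and for real $t$ let
\[
f(t)=\frac{e^{4t}+6e^{-3t}}7,\qquad
p(t)=\cosh\frac{\omega t}2+\frac{2\zeta}{\omega}\sinh\frac{\omega t}2 .
\]

\begin{lemma}\label{gadget}
For $t\ge0$ we can write
$p(t)e^{-\ii\sqrt3\,t/2}=f(t)R(t)e^{\ii\Phi(t)}$, with $R(t)\ge0$ and
$\Phi(t)$ real, so that as $t\to0$
\[
R(t)=1-\tfrac95t^5+\OO(t^6),\qquad \Phi(t)=\sqrt3\,t^2+\OO(t^3).
\]
Moreover $1-R(t)\ge c\min(1,t^5)$ for all $t\ge0$, with an absolute constant
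$c>0$.
\end{lemma}

\begin{proof}
We have
\[
f^2=\frac{e^{8t}+12e^t+36e^{-6t}}{49},\qquad
|p|^2=1-\frac4\omega\sinh\omega t+\frac{28}{37}(\cosh\omega t-1).
\]
For both functions, the derivatives of orders $0,\dots,4$ at $0$ are
$1,-4,28,-148,1036$. Their fifth derivatives are $-5044$ and $-5476$
respectively. So $f^2-|p|^2=\frac{18}5t^5+\OO(t^6)$, which gives the
expansion of $R=|p|/f$.

A non-zero real combination of six real exponentials has at most five real
zeros, counted with multiplicity. Thus $f^2-|p|^2$ has no zero other than
$0$, and $R<1$ for $t>0$. Also $R(t)\to0$ as $t\to\infty$, because
$\omega/2<4$. The lower bound on $1-R$ follows.

Finally, $\log p=\zeta t+(\frac{37}8-\frac12\zeta^2)t^2+\OO(t^3)$ has
imaginary part $\frac{\sqrt3}2t+\sqrt3\,t^2+\OO(t^3)$.
\qed
\end{proof}

Let $E=A+B+C+1$, and let $\OO_*$ hide factors bounded by a fixed power of
$E$. Take $Q$ to be a sufficiently large fixed power of $2E$. Define
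$\eps>0$, $\tau$ and $\delta$ by
\[
\frac{2\pi}Q=\sqrt3\,B\eps^2,\qquad \tau=\frac\eps Q,\qquad
\delta=\tfrac95\eps^5\bigl(C+\tfrac12\bigr)^5 .
\]
The choice of $Q$ makes $\eps$ small enough to absorb any of the factors
hidden by $\OO_*$. For $n\ge0$ put $t=\tau n$ and
\[
v_n=(1-\delta)f(t)-\re\Bigl(p(t)\exp\Bigl(-\ii\Bigl(\tfrac{\sqrt3}2t
+\tfrac{2\pi n}Q+\sqrt3A\eps^2\Bigr)\Bigr)\Bigr).
\]
Write $n=Qx+y$ with integers $x\ge0$ and $-Q/2\le y<Q/2$.

\begin{lemma}\label{margin}
For all $n\ge0$ we have $|v_n|\ge\eps^5f(t)/20$, and $v_n<0$ if and only if
$(x,y)$ solves~(\ref{qc}).
\end{lemma}

\begin{proof}
With $\alpha=\Phi(t)-\sqrt3\,\eps^2(A+By)$, we have
\begin{equation}\label{split}
v_n/f(t)=(1-R(t))-\delta+R(t)(1-\cos\alpha).
\end{equation}
By Lemma~\ref{gadget} there is $K=\OO_*(1)$, with $K>C+1$, such that
$t\ge K\eps$ implies $1-R(t)\ge\delta+\eps^5$. For such $t$ we get
$v_n/f(t)\ge\eps^5$.

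Now let $t<K\eps$. Then $x=\OO_*(1)$, $R(t)\ge1/2$ and
$\Phi(t)=\OO_*(\eps^2)$. Since $\sqrt3\,\eps^2B|y|\le\pi$, we also have
$|\alpha|\le4$. If $|\alpha|\ge\eps^2$, the last term of~(\ref{split}) is at
least a positive constant times $\eps^4$. As $\delta=\OO_*(\eps^5)$, again
$v_n/f(t)\ge\eps^5$.

There remains the case $t<K\eps$ and $|\alpha|<\eps^2$. Here $y=\OO_*(1)$.
Since $1/Q=\OO_*(\eps^2)$, we get $t=\eps x+\OO_*(\eps^3)$, and so
\begin{equation}\label{alpha}
\alpha=\sqrt3\,\eps^2(x^2-A-By)+\OO_*(\eps^3).
\end{equation}
This forces $x^2=A+By$ and $\alpha=\OO_*(\eps^3)$. Then~(\ref{split}) gives
\[
v_n/f(t)=\tfrac95\eps^5\bigl(x^5-(C+\tfrac12)^5\bigr)+\OO_*(\eps^6).
\]
As $|x^5-(C+\frac12)^5|\ge1/32$, this is at most $-\eps^5/20$ if $x\le C$,
and at least $\eps^5/20$ otherwise.

Conversely, a solution of~(\ref{qc}) has $0\le y\le C^2$. So $t<K\eps$
and~(\ref{alpha}) holds, which puts us in the last case.
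\qed
\end{proof}

Every solution $(x,y)$ of~(\ref{qc}) arises from an index $n=Qx+y<Q(C+1)$.
It remains to make the sequence rational. We can write
\[
v_ne^{-4\tau n}=a_0+\sum_{j=1}^5a_jr_j^n ,
\]
where $|a_j|\le1$ and the $r_j$ are the five distinct numbers
\[
e^{-7\tau},\qquad e^{(-4\pm\omega/2)\tau\pm\ii\theta},\qquad
\text{with }\theta=\tfrac{\sqrt3}2\tau+\tfrac{2\pi}Q .
\]
Each has modulus at most $1-\tau/2$. By Lemma~\ref{margin}, every term of
this sequence has modulus at least $\eps^5/140$.

Approximate the $a_j$ and $r_j$ to within $\beta\le\tau/4$ by elements
$\tilde a_j,\tilde r_j$ of $\mathbb Q(\ii)$, respecting complex conjugation.
For every $n$,
\[
|r_j^n-\tilde r_j^{\,n}|\le\beta n(1-\tau/4)^{n-1}\le4\beta/\tau .
\]
So every term changes by $\OO(\beta/\tau)$. For a suitable
$\beta=Q^{-\OO(1)}$ no sign changes, and the $\tilde r_j$ remain distinct and
non-zero. We obtain, in polynomial time, a simple rational LRS of order~$6$
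that is positive if and only if~(\ref{qc}) has no solution. Any negative term
has index less than $Q(C+1)$. Clearing denominators proves part~3, and
completes the proof of Thm.~\ref{main}.

\section{Beyond Order Nine}\label{beyond}

The reduction above puts the hard instance into the recurrence itself. This
is unavoidable unless $\mathrm P=\NP$, as the following consequence of
Evertse's theorem shows. The deduction is short and may be familiar to
specialists.

\begin{proposition}\label{fixed}
Fix a simple recurrence~(\ref{rec}), of any order. There is a constant
$\kappa$ such that every ultimately positive integer solution $\uu$ has
$u_n\ge0$ for all $n\ge\kappa\|\uu\|$. Hence Positivity for this recurrence,
with the initial values as input, is in $\mathrm P$.
\end{proposition}

\begin{proof}
Here implied constants depend on the recurrence, and $s=\|\uu\|$. Passing to
subsequences, we may assume non-degeneracy. Let $F$ be the splitting field,
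and let $S$ consist of its infinite places and the places dividing $b_k$.
After scaling $\uu$ by a fixed positive integer, $u_n=\sum_jx_j$ with
$x_j=c_j\gamma_j^n$, where the $c_j$ are integers of $F$ whose conjugates
have modulus $2^{\OO(s)}$. Omit zero coefficients. Then
$|c_j|\ge2^{-\OO(s)}$ and $\prod_{v\in S}|x_j|_v\le2^{\OO(s)}$.

We claim that a non-empty subsum can vanish only if $n=\OO(s)$. Let
$x_1+\dots+x_m=0$ be a minimal vanishing subsum, and let $H$ be the
multiplicative Weil height. If $m=2$ then $H(x_1/x_2)=1$. If $m\ge3$, apply
Thm.~\ref{evertse} to $x_1,\dots,x_{m-1}$ with $S'=S$. This gives
$H(x_1/x_2)\le2^{\OO(s)+\eps n}$ for any fixed $\eps>0$. On the other hand
$H(x_1/x_2)\ge2^{-\OO(s)}H(\gamma_1/\gamma_2)^n$, and
$H(\gamma_1/\gamma_2)>1$ by non-degeneracy. Taking $\eps$ small proves the
claim.

Let $\rho$ be the largest modulus of a remaining root, and let $d_n$ be the
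sum of the $x_j$ with $|\gamma_j|=\rho$. Apply Thm.~\ref{evertse} with $S'$
the place given by $F\subseteq\CC$. For $n$ beyond $\OO(s)$ and any fixed
$\eps>0$, we get
\begin{equation}\label{growth}
|d_n|\ge2^{-\OO(s)-\eps n}\rho^n .
\end{equation}
By Dirichlet's approximation theorem, $d_n/\rho^n$ returns infinitely often
to any neighbourhood of each of its values. So if $\uu$ is ultimately
positive, then $d_n\ge0$ for all $n$. The other terms contribute at most
$2^{\OO(s)}\rho_1^n$, where $\rho_1<\rho$ is the next largest modulus of a
root. Choosing $2^{\eps}<\rho/\rho_1$ in~(\ref{growth}) gives the first
assertion.

For the second, ultimate positivity of simple LRS of fixed order is decidable
in polynomial time~\cite{OW14a}, and the first $\kappa s$ terms can be
computed exactly.
\qed
\end{proof}

The constant $\kappa$ is ineffective, so this gives no single algorithm for
all recurrences. Such an algorithm, even at order~$10$, would yield effective
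lower bounds for sums of four powers of equal modulus. We know no method that
provides these.

\begin{proposition}\label{ten}
Suppose that Positivity is decidable for simple integer LRS of order at
most~$10$. Let $\vv$ be a non-zero, simple, non-degenerate integer LRS with
characteristic roots $\lambda,\overline\lambda,\mu,\overline\mu$ of equal
modulus, and let $r<|\lambda|$ be a positive rational. Then from $\vv$ and
$r$ one can compute $N$ such that $|v_n|\ge r^n$ for all $n\ge N$.
\end{proposition}

\begin{proof}
Since $\lambda\overline\lambda=\mu\overline\mu$, there are at most nine
products of two roots. So $v_n^2-r^{2n}$ is a simple rational LRS of order at
most~$10$. It is ultimately positive by~(\ref{growth}). Test its successive
tails for Positivity until one passes.
\qed
\end{proof}

The critical case of the Skolem Problem at order~$5$ has the form
$v_n+c\rho^n$, with four such roots and $|\rho|<|\lambda|$~\cite{LLN22}. Here
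$\rho$ is rational, since it is the only root that occurs in no relation
$\gamma_1\gamma_2=\gamma_3\gamma_4$ among four distinct roots. So
Prop.~\ref{ten} bounds the zeros in that case, and the order~$14$ in the
corresponding remark of~\cite{OW} can be lowered to~$10$.

\appendix

\section{Mathematical Tools}\label{tools}

The number of variables is bounded throughout this appendix.

A set is \defemph{semi-algebraic of degree $T$} if it is a Boolean
combination of sign conditions on at most $T$ real polynomials of degree at
most $T$. A function is semi-algebraic of degree $T$ if its graph is, with
$\CC$ identified with $\RR^2$. By quantifier elimination~\cite{Ren92,BPR06},
a first-order formula of bounded length in such sets defines a semi-algebraic
set of degree $T^{\OO(1)}$. In particular this applies to sums, products,
quotients and derivatives. A semi-algebraic function of one real variable is
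analytic away from $T^{\OO(1)}$ points.

\begin{theorem}[Collins~\cite{Col75}; see also~\cite{BPR06}]\label{cad}
Given integer polynomials in $d$ variables of total bit length $T$, there is
a partition of $\RR^d$ into $T^{\OO(1)}$ cylindrical cells on which each
polynomial has constant sign. Each cell is defined by a quantifier-free
formula with integer coefficients of bit length $T^{\OO(1)}$.
\end{theorem}

Cylindrical cells are connected. If a cell has dimension less than $d$, then
one coordinate is a function of the others on it.

The sets definable from restricted Pfaffian functions form an o-minimal
structure, filtered by classes $\Omega_{\mathcal F,T}$ of sets of format
$\mathcal F$ and degree $T$~\cite{BV22,BNZ24}. We call a set
\defemph{tame of degree $T$} if it lies in $\Omega_{\mathcal F,T}$ for a
format bounded in terms of $k$. We need the following properties, from
Secs.~1--3 of~\cite{BNZ24}.
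\begin{enumerate}
\item[(a)] A semi-algebraic set of degree $T$ is tame of degree $T^{\OO(1)}$,
      whatever its real coefficients.
\item[(b)] The graphs of $\sin$ and $\cos$ on $[-8,8]$, and of $\exp$ on
      $[-M,M]$, are tame of degree $\OO(1)$, with format and degree
      independent of $M$. The same therefore holds for the complex
      exponential on $[-M,M]+\ii[-8,8]$.
\item[(c)] A first-order formula of bounded length in tame sets of degree $T$
      defines a tame set of degree $T^{\OO(1)}$.
\item[(d)] A tame subset of $\RR$ of degree $T$ has $T^{\OO(1)}$ connected
      components.
\end{enumerate}
As in any o-minimal structure, the boundary of a tame subset of $\RR^d$ has
dimension less than $d$.

\begin{theorem}[{Binyamini, Novikov and Zak~\cite[Sec.~1.2]{BNZ24}}]\label{param}
Let $Z\subseteq[0,1]^d$ be tame of degree $T$ and dimension $\mu$. Let
$r\ge1$ and $0<\eps<1/2$. There are $(Tr\log_2(1/\eps))^{\OO(1)}$ maps
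$\phi:(0,1)^\mu\to Z$ of class $C^r$, with all partial derivatives of order
at most $r$ bounded by $1$, such that each point of $Z$ is within $\eps$ of
the image of one of them in the maximum norm.
\end{theorem}

We use the following special case of Baker's theorem.

\begin{theorem}[Baker and W\"ustholz~\cite{BW93}]\label{baker}
Let $\gamma\ne0$ be algebraic, with degree at most $T$ and height at most
$2^T$. Let $n,m$ be integers of absolute value at most $2^T$. If
$\Lambda=n\log\gamma-2\pi\ii m$ is non-zero, then
$|\Lambda|\ge2^{-T^{\OO(1)}}$.
\end{theorem}

In the last result, absolute values are normalised as for the absolute Weil
height.

\begin{theorem}[{Evertse~\cite[Thm.~2]{Eve84}}]\label{evertse}
Let $F$ be a number field, $S$ a finite set of places containing the infinite
ones, $S'\subseteq S$ non-empty, $m\ge1$ and $\eps>0$. There is $c>0$ such
that, for all integers $x_1,\dots,x_m$ of $F$ with no vanishing non-empty
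subsum,
\[
\Bigl(\prod_{j=1}^m\prod_{v\in S}|x_j|_v\Bigr)\prod_{v\in S'}|x_1+\dots+x_m|_v
\ \ge\ c\,X^{-\eps}\prod_{v\in S'}\max_j|x_j|_v ,
\]
where $X$ is the largest modulus of a conjugate of any $x_j$.
\end{theorem}

\section{Non-Cancellation Lemmas}\label{lemmas}

We prove that exponentials of algebraic functions cannot cancel to very high
precision along an interval. Lemma~\ref{one} rests on a classical type of
estimate for exponential polynomials (compare~\cite{Tij73}).
Lemma~\ref{many} is a quantitative form of Borel's argument, in which
exponentials are removed one at a time by differentiation.

Throughout, $I$ is a real interval with $2^{-T}\le|I|\le1$. To
\defemph{shrink} $I$ is to replace it by a compact subinterval of length at
least $|I|/T^{\OO(1)}$. Given boundedly many tame conditions of degree
$T^{\OO(1)}$, property~(d) lets us shrink $I$ so that each has constant truth
value. The loss in length does not depend on the real constants in the
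conditions. Likewise we can make boundedly many semi-algebraic functions
analytic on $I$.

\begin{lemma}\label{one}
Let $R,w:I\to\CC$ be analytic and semi-algebraic of degree $T$, with $R$
nowhere zero and $|w'|\ge2^{-T}$. Then $I$ can be shrunk so that $g=R'/R+w'$
satisfies $|g|\ge2^{-T^{\OO(1)}}$ on $I$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ be chosen below. Shrink $I$ so that one of $\re w'$ and
$\im w'$ has constant sign and modulus at least $2^{-T-1}$, and so that the
condition $|g|<\theta$ has constant truth value. Suppose that it is true. We
derive a contradiction for some $\theta=2^{-T^{\OO(1)}}$.

Let $t_0$ be the left endpoint of $I$, and put $z=w(t_0)-w$ and
$y=R/R(t_0)$. Then $ye^{-z}=\exp\int_{t_0}^tg$, so $|y-e^z|\le6\theta$
wherever $|z|\le1$.

Each of $\re z,\im z,\re y,\im y$ satisfies, together with $t$, a non-trivial
polynomial equation of degree $T^{\OO(1)}$. By B\'ezout's inequality the arc
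that they trace lies on a complex algebraic curve of degree $T^{\OO(1)}$.
Projecting this curve linearly, we find a non-zero $G\in\CC[Z,Y]$, of degree
less than $m=T^{\OO(1)}$ in each variable, with $G(z,y)=0$ on $I$. Scale $G$
so that its largest coefficient has modulus~$1$. Put $M=m^2$ and
\[
q(Z)=G(Z,e^Z)=\sum_{\nu\ge0}a_\nu Z^\nu,\qquad\text{so that}\quad
\sum_\nu|a_\nu|\le Me^m .
\]

The $M$ functions $Z^ae^{bZ}$, for $0\le a,b<m$, form a fundamental system of
a linear differential equation of order $M$ with constant coefficients. Their
derivatives at $0$ of orders less than $M$ therefore form a non-singular
matrix. Its entries are integers of size $2^{T^{\OO(1)}}$. By Cramer's rule,
\begin{equation}\label{lower}
\max_{\nu<M}|a_\nu|\ge2^{-T^{\OO(1)}} .
\end{equation}

Let $0<\rho\le2^{-T-1}|I|$ and take $\theta=\rho^M$. The continuous function
$|z|$ starts at $0$ and reaches $\rho$. So $z$ takes values $z_1,\dots,z_M$
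with $|z_l|=l\rho/M$. Comparing $G(z,e^z)$ with $G(z,y)=0$ gives
$|q(z_l)|\le2^{T^{\OO(1)}}\rho^M$. A bound of the same form then holds at
$z_l$ for the truncation $\sum_{\nu<M}a_\nu Z^\nu$.

The points $z_l/\rho$ lie in the unit disc and are at least $1/M$ apart. By
Lagrange interpolation, $|a_\nu|\rho^\nu\le2^{T^{\OO(1)}}\rho^M$, and so
$|a_\nu|\le2^{T^{\OO(1)}}\rho$ for all $\nu<M$. No implied constant depends
on $\rho$. For a suitable $\rho=2^{-T^{\OO(1)}}$ this
contradicts~(\ref{lower}).
\qed
\end{proof}

\begin{lemma}\label{many}
For each $p\ge0$ there is a constant $C$ with the following property. Let
$R_1,\dots,R_p,w_1,\dots,w_p:I\to\CC$ be semi-algebraic of degree $T$.
Suppose that each $w_j$ is analytic, with $|w_j'|\ge2^{-T}$ and
$|\im w_j|\le\pi$. Then
\[
\sup_I\Bigl|1+\sum_{j=1}^pR_je^{w_j}\Bigr|\ge2^{-T^C}.
\]
\end{lemma}

\begin{proof}
We use induction on $p$; the case $p=0$ is trivial. Let
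$h=1+\sum_jR_je^{w_j}$. Shrink $I$ so that all the functions are analytic and
$R_p$ is either identically zero or nowhere zero. In the first case the
induction hypothesis applies. In the second, by Lemma~\ref{one}, shrink again
so that $g=R_p'/R_p+w_p'$ satisfies $|g|\ge2^{-T^{\OO(1)}}$.

Let $\eta=\max_I|h|$. By properties (a)--(c), $h'$ is tame of degree
$T^{\OO(1)}$. For any $\lambda\ge0$ we can therefore shrink $I$ so that each
of the four conditions $\pm\re h'>\lambda$ and $\pm\im h'>\lambda$ has
constant truth value. The new interval has length at least some
$\ell=2^{-T^{\OO(1)}}$ that is independent of $\lambda$. Take
$\lambda=2\eta/\ell$. By the mean value theorem none of the four conditions
holds, so $|h'|\le2^{T^{\OO(1)}}\eta$ on $I$. Now
\[
h-\frac{h'}g=1+\sum_{j=1}^{p-1}\Bigl(R_j-\frac{R_j'+R_jw_j'}g\Bigr)e^{w_j},
\]
since the last exponential cancels. The left-hand side has modulus at most
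$2^{T^{\OO(1)}}\eta$. The coefficients on the right are semi-algebraic of
degree $T^{\OO(1)}$. By the induction hypothesis, with $T^{\OO(1)}$ in place
of $T$, we conclude that $\eta\ge2^{-T^{\OO(1)}}$.
\qed
\end{proof}

\end{document}
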